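\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cp}{{\rm Cap}}
\newcommand{\MM}{{\bf M}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Adams's capacitary inequality for radial kernels]{On Adams's capacitary inequality for radial kernels and its dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all radially decreasing kernels $K$ and all exponents $q>0$ for which the capacitary strong type inequality of D. R. Adams,
$\int (K*f)^q\,d\Cp_{K,s}\leq A\int f^s(K*f)^{q-s}dx$, is valid. For $q\geq1$ it always holds, with a constant independent of the kernel. For $q<1$ it holds if and only if it holds for characteristic functions of balls. For the Bessel kernel of order $\alpha$ in $\RR^n$, we show that the best constant is comparable to $n^{\alpha s/2}$ when $q=1$, and is bounded independently of $n$ when $1<q\leq s$.
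\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$, $s>1$, and $s'=s/(s-1)$. By a \emph{radially decreasing kernel} we mean a function $K(x)=k(|x|)\not\equiv0$ on $\RR^n$, where $k:[0,\infty)\to[0,\infty]$ is nonincreasing and lower semicontinuous, such that
$$\int_{|x|<1}K\,dx+\int_{|x|>1}K^{s'}dx<+\infty.$$
The associated capacity of a set $E\subset\RR^n$ is
$$\Cp_{K,s}(E):=\inf\Big\{\norm{g}_{L^s(\RR^n)}^s:\ g\geq0,\ K*g\geq1\text{ on }E\Big\}.$$
The condition on $K$ at infinity only excludes the case in which all sets have zero capacity (see Section 2.6 in \cite{AH}). The main examples are the Bessel kernel $G_\alpha=\mathcal F^{-1}[(1+|\xi|^2)^{-\alpha/2}]$, $\alpha>0$, and the Riesz kernel $I_\alpha=\mathcal F^{-1}[|\xi|^{-\alpha}]$, $0<\alpha<n/s$. The Choquet integral of $w:\RR^n\to[0,\infty]$ is
$$\int_{\RR^n}w\,d\Cp_{K,s}:=\int_0^\infty\Cp_{K,s}(\{w>t\})\,dt.$$

The classical capacitary strong type inequality reads
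\begin{equation}\label{Mazya}
\int_{\RR^n}(K*f)^s\,d\Cp_{K,s}\leq A\int_{\RR^n}f^s\,dx,\qquad f\geq0.
\end{equation}
After work of Maz'ya, Adams, and Dahlberg, it was proved for all radially decreasing kernels by Hansson \cite{Ha}; see Chapter 7 in \cite{AH}. In \cite{Ad}, Adams proposed the more general inequality
\begin{equation}\label{Adams}
\int_{\RR^n}(K*f)^q\,d\Cp_{K,s}\leq A\int_{\RR^n}f^s(K*f)^{q-s}\,dx,
\end{equation}
where the last integral is taken over $\{f>0\}$. He conjectured it for $K=I_\alpha$, $q\geq1$, and bounded $f\geq0$ with compact support, and he proved it for integer $\alpha$ and $1\leq q<s+n/(n-\alpha)$. Ooi and Phuc settled the case $q=1$ in \cite{OP2} and then all $q\geq1$ in \cite{OP3}, for Riesz kernels and for Bessel kernels with $\alpha s\leq n$. Their proofs rest on a theorem of Maz'ya and Verbitsky \cite{MV} about these two kernels.

Our first purpose is to decide when \eqref{Adams} holds in the generality of Hansson's theorem, for every $q>0$. Let $B_r=B_r(0)$, and let $K_r$ be the function obtained from $K$ by replacing it on $B_r$ with its mean value over $B_r$. We set
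$$c(r):=\norm{K_r}_{L^{s'}(\RR^n)}^{-s}.$$
This is a continuous nondecreasing function comparable to $\Cp_{K,s}(B_r)$ (see Lemma \ref{balls}). For $0<q\leq1$ we define
$$\psi(r):=c(r)^{1-\frac qs}|B_r|^{-\frac q{s'}},\qquad [K]_{s,q}:=\sup_{r>0}\frac1{\psi(r)}\int_r^\infty k(t)^q\,dc(t).$$

\begin{theorem}\label{Main}
Let $s>1$ and let $K$ be a radially decreasing kernel.

{\rm(i)} If $q\geq1$, then \eqref{Adams} holds for all nonnegative $f\in L^s(\RR^n)$, with a constant $A$ depending only on $n$, $s$, and $q$.

{\rm(ii)} If $0<q<1$, then the following are equivalent:
\begin{itemize}
\item[(a)] \eqref{Adams} holds with some $A$ for all nonnegative $f\in L^s(\RR^n)$;
\item[(b)] \eqref{Adams} holds with some $A$ for all $f=\chi_{B_r}$, $r>0$;
\item[(c)] $[K]_{s,q}<+\infty$.
\end{itemize}
In this case one can take $A=A(n,s,q)(1+[K]_{s,q})^{s/q}$ in {\rm(a)}.
\end{theorem}

No doubling condition is imposed on $K$, so Gaussian and compactly supported kernels are included. The range in (i) cannot be enlarged: if $K$ is bounded and integrable and $q<1$, then \eqref{Adams} holds if and only if $K\in L^q(\RR^n)$. Also, for general kernels some growth restriction on $f$ is necessary. Both facts are verified in Remark \ref{examples}.

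For Bessel kernels the criterion can be evaluated, and the restriction $f\in L^s(\RR^n)$ can be removed.

\begin{theorem}\label{Bessel}
Let $\alpha>0$, $s>1$, $q>0$, and $K=G_\alpha$. Let $q_*=(n-\alpha s)/(n-\alpha)$ if $\alpha s<n$, and $q_*=0$ otherwise. Then \eqref{Adams} holds for all measurable $f\geq0$ with $G_\alpha*f\not\equiv\infty$ if and only if $q>q_*$.
\end{theorem}

Our second purpose is to find how the least constant $\mathcal A(n,\alpha,s,q)$ in Theorem \ref{Bessel} depends on $n$. Since $q_*\to1$ as $n\to\infty$, this question only arises for $q\geq1$. The exponent $q=1$ of \cite{OP2} turns out to be critical.

\begin{theorem}\label{Dim}
Let $\alpha>0$ and $s>1$. For all $n\geq1$ we have
$$\mathcal A(n,\alpha,s,q)\simeq\begin{cases}n^{\alpha s/2}&\text{if }q=1,\\ 1&\text{if }1<q\leq s,\end{cases}$$
where the implied constants depend only on $\alpha$, $s$, and $q$.
\end{theorem}

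We do not determine the dependence on $n$ when $q>s$.

Let us indicate the methods and their sources. For $1<q\leq s$ we apply the iteration of Rubio de Francia \cite{RdF} directly to the nonlinear right-hand side of \eqref{Adams}. For $q\leq1$ we reduce matters to balls by a quasi-additivity property of capacity over Whitney cubes; see \cite{Ai} for earlier results of this type. Here we also use the subadditive functional equivalent to the Choquet integral that was found in \cite{OP1}. The dimension-free bound is a variant of the smooth truncation method of Maz'ya, Adams, and Dahlberg (see Section 3.3 in \cite{AH}). For $q=1$ in Theorem \ref{Dim} we follow the duality argument of \cite{OP2}, and the new ingredient is the optimal order of the constant in the pointwise inequality of \cite{MV}.

\vspace{.1in}
\noindent{\bf Notation.} We write $X\lesssim Y$ if $X\leq AY$ for a constant $A$, whose dependence is specified in each section, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. We abbreviate $\Cp=\Cp_{K,s}$, $\norm{\cdot}_s=\norm{\cdot}_{L^s(\RR^n)}$, and
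$$J(f):=\int_{\{f>0\}}f^s(K*f)^{q-s}dx.$$
The mean value of $f$ over $B_t(x)$ is denoted by $P_tf(x)$, and $T_t=e^{t\Delta}$ is the heat semigroup, with kernel $W_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$.

\section{Proof of Theorem \ref{Main}}

In this section implied constants depend only on $n$, $s$, and $q$. We first recall some standard facts. The capacity is monotone, countably subadditive, and continuous along increasing sequences of sets (Section 2.3 in \cite{AH}). In particular, Fatou's lemma holds for the Choquet integral. By the definition of capacity,
\begin{equation}\label{weak}
\Cp(\{K*f>t\})\leq t^{-s}\norm f_s^s.
\end{equation}
Ugaheri's boundedness principle (Theorem 2.6.2 in \cite{AH}) states that $K*\mu\leq b\sup_{{\rm supp}(\mu)}K*\mu$ for all measures $\mu\geq0$, where $b=b(n)\geq1$. As $K*f$ is lower semicontinuous for $f\geq 0$, this gives
\begin{equation}\label{maxp}
K*(f\chi_{\{K*f\leq\lambda\}})\leq b\lambda,\qquad\lambda>0.
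\end{equation}
Finally, for $t>0$ the set $\{K>t\}$ is a ball $B_{R(t)}$, possibly empty. Hence there is a measure $\kappa\geq0$ on $(0,\infty)$ such that
\begin{equation}\label{cake}
K*f=\int_0^\infty P_tf\,d\kappa(t),\qquad f\geq0.
\end{equation}

It will be convenient to regard functions of $r$ also as functions of $v=|B_r|$. We put
$$m=m(r):=\int_{B_r}K\,dx,\qquad D=D(r):=(c\,m^s/v)^{s'-1}.$$

\begin{lemma}\label{balls}
We have $\Cp(B_r)\leq2^nc(r)$, and $\Cp(E)\geq2^{-s}c(r)$ for every measurable set $E$ with $|E|=|B_r|$. The function $c$ is locally Lipschitz, tends to $\infty$ as $r\to\infty$, and satisfies
\begin{equation}\label{dc}
0\leq\frac{dc}{dv}\leq D\,\frac cv\quad\text{a.e.},\qquad D\leq1.
\end{equation}
In particular, $c/v$ is nonincreasing, $c/v\leq m^{-s}$, and $k^qc\leq\psi$ for $0<q\leq 1$.
\end{lemma}

\begin{proof}
Let $\bar k=m/v\geq k$ and $N=\norm{K_r}_{s'}^{s'}=v\bar k^{s'}+\int_{B_r^c}K^{s'}dx$. Then $c=N^{1-s}$ and $D=v\bar k^{s'}/N\leq1$. Since $dm/dv=k$, we have
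$$-\frac{dN}{dv}=(s'-1)\bar k^{s'}-s'\bar k^{s'-1}k+k^{s'}\in[0,(s'-1)\bar k^{s'}],$$
which gives \eqref{dc}. The bound $k^qc\leq\psi$ follows from $k\leq m/v\leq c^{-1/s}v^{-1/s'}$. For $r>R$, H\"older's inequality gives $m(r)\leq m(R)+v^{1/s}\norm{K\chi_{B_R^c}}_{s'}$. Thus $m=o(v^{1/s})$, and $N\to0$ as $r\to\infty$.

Let $g(y)=K_r(y/2)^{s'-1}$. If $x\in B_r$, then $g(x-z)\geq K_r(z)^{s'-1}$ for all $z$, and so $K*g(x)\geq\int KK_r^{s'-1}dz=N$. As $\norm g_s^s=2^nN$, we obtain $\Cp(B_r)\leq2^nc(r)$. On the other hand, if $g\geq0$ is any function with $K*g\geq1$ on $E$, and $|E|=v$, then by Young's inequality
$$v\leq\norm g_s\norm{K*\chi_E}_{s'}\leq\norm g_s\big(mv^{1/s'}+v\norm{K\chi_{B_r^c}}_{s'}\big)\leq2vN^{1/s'}\norm g_s.$$
This is the lower bound.
\end{proof}

By Lemma \ref{balls} and \eqref{weak}, if $0\leq f\in L^s(\RR^n)$ then $K*f$ is finite a.e. It is also positive a.e. on $\{f>0\}$.

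In the next lemma $\MM_\rho f$ stands for either $\sup_{t>0}(P_tf^\rho)^{1/\rho}$ or $\sup_{t>0}(T_tf^\rho)^{1/\rho}$. For $\rho\geq1$ these operators are countably subadditive and bounded on $L^a(\RR^n)$, $a>\rho$. In the second case the bound is independent of $n$, by Stein's maximal theorem (Chapter III in \cite{St2}).

\begin{lemma}\label{majorant}
Let $1<q\leq s$. There are $\rho=\rho(s,q)\in(1,2]$ and $A_0\geq1$ such that every nonnegative $f\in L^s(\RR^n)$ has a majorant $F\in L^s(\RR^n)$ with
$$\MM_\rho F\leq A_0F\quad\text{everywhere},\qquad J(F)\leq2^qJ(f).$$
Here $A_0=A_0(n,s,q)$ for ball averages and $A_0=A_0(s,q)$ for the heat semigroup. Moreover, $J(T_tF)\leq J(F)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\theta=q/s$. For $0\leq g\in L^s(\RR^n)$ define $H(g)=g^{1/\theta}(K*g)^{1-1/\theta}$ on $\{g>0\}$, and $H(g)=0$ elsewhere. Then $H$ is positively homogeneous, and
$$g=H(g)^\theta(K*g)^{1-\theta}\ \text{ a.e.},\qquad J(g)=\norm{H(g)}_q^q.$$
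By H\"older's inequality, $\sum g_i\leq(\sum H(g_i))^\theta(K*\sum g_i)^{1-\theta}$. Thus $H(\sum g_i)\leq\sum H(g_i)$ a.e. whenever $\sum g_i\in L^s(\RR^n)$. In the same way $H(T_tg)\leq T_tH(g)$, which proves the last assertion.

Let $\rho_0=\min\{2,(1+q)/2\}$ and $1/\rho=\theta/\rho_0+1-\theta$, so that $1<\rho\leq\rho_0<q$. H\"older's inequality and the bound $\MM_1(K*g)\leq K*\MM_\rho g$ give
$$\MM_\rho g\leq(\MM_{\rho_0}H(g))^\theta(K*\MM_\rho g)^{1-\theta}.$$
That is, $H(\MM_\rho g)\leq\MM_{\rho_0}H(g)$ a.e. Choose $A_0\geq1$ at least twice the norm of $\MM_{\rho_0}$ on $L^q$ and twice that of $\MM_\rho$ on $L^s$. With $\MM_\rho^i$ the $i$-th iterate, set
$$F=\sum_{i\geq0}A_0^{-i}\MM_\rho^if.$$
Then $f\leq F\in L^s(\RR^n)$, $\MM_\rho F\leq A_0F$, and $\norm{H(F)}_q\leq\sum_i2^{-i}\norm{H(f)}_q$.
\end{proof}

In the rest of this section $\MM_\rho$ refers to ball averages.

\begin{proof}[Proof of Theorem \ref{Main} for $q>1$]
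Let $u=K*f$. By \eqref{maxp} and \eqref{weak},
$$\Cp(\{u>2b\lambda\})\leq\lambda^{-s}\int_{\{u>\lambda\}}f^sdx.$$
If $q>s$, integration against $d\lambda^q$ gives \eqref{Adams}.

Suppose now that $1<q\leq s$. Let $F$ be as in Lemma \ref{majorant} and $U=K*F\geq u$. Then $P_tU\leq A_0U$, and
\begin{equation}\label{A1}
P_tF(x)\leq3^nP_{3t}F(z)\leq3^nA_0F(z)\qquad\text{if }|z-x|<2t.
\end{equation}
Fix $x$ with $\lambda<U(x)<\infty$. By \eqref{cake} the measure $P_tF(x)\,d\kappa(t)$ has total mass $U(x)$. Choose $t_0$ such that each of $(0,t_0]$ and $[t_0,\infty)$ carries at least half of this mass.

If $y\in B_{t_0}(x)$ and $t\geq t_0$, then averaging \eqref{A1} over $z\in B_t(y)$ gives $P_tF(x)\leq3^nA_0P_tF(y)$. Hence $U>\eta\lambda$ on $B_{t_0}(x)$, where $\eta=(2\cdot3^nA_0)^{-1}$. By Chebyshev's inequality, $U\leq2A_0U(x)$ on at least half of each ball $B_t(x)$. Using \eqref{A1} again, we see that $g_\lambda=FU^{-1}\chi_{\{U>\eta\lambda\}}$ satisfies
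$$P_tg_\lambda(x)\gtrsim P_tF(x)/U(x),\qquad0<t\leq t_0.$$
Therefore $K*g_\lambda(x)\gtrsim1$. As $\{U=\infty\}$ has zero capacity, we conclude that
$$\int_{\RR^n}U^qd\Cp\lesssim\int_0^\infty\int_{\{U>\eta\lambda\}}F^sU^{-s}dx\,d\lambda^q\simeq J(F)\lesssim J(f).\qedhere$$
\end{proof}

Following \cite{OP1}, we now consider the functional
$$\gamma(w):=\inf\{\norm g_s^s:\ g\geq0,\ (K*g)^s\geq|w|\text{ on }\RR^n\}.$$
It is homogeneous, and it is countably subadditive because $\sum(K*g_j)^s\leq[K*(\sum g_j^s)^{1/s}]^s$ by Minkowski's inequality. If $A_s$ is the best constant in \eqref{Mazya}, which is the case $q=s$ just proved, then
\begin{equation}\label{gamma}
A_s^{-1}\int_{\RR^n}|w|\,d\Cp\leq\gamma(w)\leq4\int_{\RR^n}|w|\,d\Cp.
\end{equation}
For the second inequality take $g=\sup_{l\in\ZZ}2^{(l+1)/s}g_l$, where $g_l$ is nearly extremal for $\Cp(\{|w|>2^l\})$. It follows that
\begin{equation}\label{subadd}
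\int_{\RR^n}\sum_jw_j\,d\Cp\lesssim\sum_j\int_{\RR^n}w_j\,d\Cp,\qquad w_j\geq0.
\end{equation}

The main step for $q\leq1$ is the following estimate.

\begin{lemma}\label{restricted}
Let $0<q\leq1$ and $[K]_{s,q}<+\infty$. If $0\leq f\in L^s(\RR^n)$ vanishes outside a measurable set $E$ of finite capacity, then
$$\int_{\RR^n}(K*f)^qd\Cp\lesssim(1+[K]_{s,q})\norm f_s^q\,\Cp(E)^{1-q/s}.$$
\end{lemma}

\begin{proof}
We may assume that $\Cp(E)>0$, since otherwise $f=0$ a.e. Choose $g\geq0$ with $K*g\geq1$ on $E$ and $\norm g_s^s\leq2\Cp(E)$. Let
$$\widetilde K(x)=K(x/11),\qquad\Omega=\{\widetilde K*g>1/2\}.$$
The set $\Omega$ is open and contains $E$. We have $P_{11t}g(x)\lesssim\MM_1g(y)$ for $y\in B_t(x)$, so \eqref{cake} gives $\widetilde K*g\lesssim K*\MM_1g$. Thus $\Cp(\Omega)\lesssim\Cp(E)$, and in particular $\Omega\neq\RR^n$ by Lemma \ref{balls}. By \eqref{weak},
\begin{equation}\label{inside}
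\begin{split}
\int_{\RR^n}(K*f)^q\chi_\Omega\,d\Cp&\leq\int_0^\infty\min\{\Cp(\Omega),t^{-s}\norm f_s^s\}\,dt^q\\
&\lesssim\norm f_s^q\,\Cp(E)^{1-q/s}.
\end{split}
\end{equation}

Let $\{Q_j\}$ be a Whitney decomposition of $\Omega$ (Chapter VI in \cite{St1}), with centers $x_j$ and diameters $d_j$, so that $d_j\leq{\rm dist}(Q_j,\Omega^c)\leq4d_j$. The sets $Q_j^*=\{y:{\rm dist}(y,Q_j)<d_j/2\}$ have bounded overlap, because ${\rm dist}(y,\Omega^c)\simeq d_j$ on $Q_j^*$. Let $E_j=E\cap Q_j$. Given $x\in E_j$, pick $x^*\in\Omega^c$ with $|x-x^*|\leq5d_j$. For $y\notin Q_j^*$ we have $|x^*-y|\leq11|x-y|$, and hence
$$K*(g\chi_{\RR^n\setminus Q_j^*})(x)\leq\widetilde K*g(x^*)\leq1/2.$$
So $K*(g\chi_{Q_j^*})\geq1/2$ on $E_j$, which yields
\begin{equation}\label{quasiadd}
\sum_j\Cp(E_j)\leq2^s\sum_j\int_{Q_j^*}g^sdx\lesssim\Cp(E).
\end{equation}

Discard those $j$ for which $|E_j|=0$. For the others let $f_j=f\chi_{E_j}$ and define $r_j\leq d_j$ by $|B_{r_j}|=|E_j|$. If $x\notin\Omega$ and $y\in Q_j$, then $|x-y|\geq\max\{r_j,|x-x_j|/2\}$. Thus
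$$K*f_j(x)\leq\norm{f_j}_s|E_j|^{1/s'}\min\{k(r_j),K((x-x_j)/2)\},\qquad x\notin\Omega.$$
By Fubini's theorem,
\begin{equation}\label{fubini}
\int_0^{k(r)}c(R(t))\,dt^q=k(r)^qc(r)+\int_r^\infty k^q\,dc,
\end{equation}
and the right-hand side is at most $(1+[K]_{s,q})\psi(r)$. Lemma \ref{balls} gives $\Cp(B_{2R})\leq4^nc(R)$ and $c(r_j)\leq2^s\Cp(E_j)$. Consequently,
\begin{align*}
\int_{\RR^n}(K*f_j)^q\chi_{\Omega^c}\,d\Cp&\lesssim(1+[K]_{s,q})\norm{f_j}_s^q|E_j|^{q/s'}\psi(r_j)\\
&\lesssim(1+[K]_{s,q})\norm{f_j}_s^q\,\Cp(E_j)^{1-q/s}.
\end{align*}
Since $q\leq1$, we have $(K*f)^q\leq(K*f)^q\chi_\Omega+\sum_j(K*f_j)^q\chi_{\Omega^c}$. The lemma now follows from \eqref{subadd}, \eqref{inside}, H\"older's inequality, and \eqref{quasiadd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} for $0<q\leq1$]
We first observe that $[K]_{s,1}\leq s'$ for every kernel. Indeed, $k\,dc=(dc/dv)\,dm$, and so by Lemma \ref{balls},
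$$\int_r^\infty k\,dc\leq\int_0^\infty\min\Big\{m^{-s},\frac{c(r)}{|B_r|}\Big\}\,dm=s'\Big(\frac{c(r)}{|B_r|}\Big)^{1/s'}.$$
As (a) trivially implies (b), it is enough to prove that (c) implies (a), with the stated constant, and that (b) implies (c).

Assume (c). Let $0\leq f\in L^s(\RR^n)$ and $u=K*f$. We may suppose that $0<J(f)<\infty$. For $\lambda>0$ put
$$X(\lambda)=\int_{\RR^n}u^q\chi_{\{u>\lambda\}}\,d\Cp.$$
By \eqref{weak}, $X(\lambda)\lesssim\lambda^{q-s}\norm f_s^s$. Let $E_l=\{2^l\lambda<u\leq2^{l+1}\lambda\}$, $l\geq0$. Then
$$\sum_l(2^l\lambda)^{q-s}\norm{f\chi_{E_l}}_s^s\lesssim J(f),\qquad\sum_l(2^l\lambda)^q\Cp(E_l)\lesssim X(\lambda).$$
By \eqref{maxp}, on $\{u>2b\lambda\}$ we have $u\leq2\sum_lK*(f\chi_{E_l})$. Hence \eqref{subadd}, Lemma \ref{restricted}, and H\"older's inequality give
$$X(2b\lambda)\leq Y^{q/s}X(\lambda)^{1-q/s},\qquad Y=A(n,s,q)(1+[K]_{s,q})^{s/q}J(f).$$
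Iterating this $i$ times, we find
$$X(\lambda)/Y\leq\big[X((2b)^{-i}\lambda)/Y\big]^{(1-q/s)^i}.$$
The quantity in brackets grows at most exponentially in $i$. Letting $i\to\infty$ we get $X(\lambda)\leq Y$, and letting $\lambda\to0$ we get (a).

Now assume (b), and let $u=K*\chi_{B_r}$. If $|x|<r$, then $B_r(x)$ contains the sector $\{y\in B_r:2x\cdot y\geq|x||y|\}$, so $u(x)\gtrsim m$. If $|x|\geq r$, then $B_r(x)\cap B_{|x|}$ contains a ball of radius $r/2$, so $u(x)\gtrsim vK(x)$. Thus $u\gtrsim vK_r$ and $J(\chi_{B_r})\lesssim vm^{q-s}$. By Lemma \ref{balls} and \eqref{fubini},
\begin{equation}\label{test}
\int_r^\infty k^q\,dc\lesssim A\,v^{1-q}m^{q-s}=A\,\psi(r)D(r)^{(q-s)/s'}.
\end{equation}

It remains to remove the factor involving $D$. Fix $r_0>0$, and let $v_0=|B_{r_0}|$, $\delta=q/(2s')$, and $r_1=\inf\{r\geq r_0:D(r)\geq\delta\}\in[r_0,\infty]$. On $[r_0,r_1)$, \eqref{dc} gives $c\leq c(r_0)(v/v_0)^\delta$, whence $\psi\leq\psi(r_0)(v/v_0)^{-\delta}$. It also gives $k^qdc\leq\delta\psi\,dv/v$ there. Therefore
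$$\int_{r_0}^{r_1}k^q\,dc\leq\psi(r_0).$$
If $r_1<\infty$, then $D(r_1)\geq\delta$ and $\psi(r_1)\leq\psi(r_0)$, so that $\int_{r_1}^\infty k^qdc\lesssim A\psi(r_0)$ by \eqref{test}. This shows that $[K]_{s,q}\lesssim1+A$ and completes the proof.
\end{proof}

\begin{remark}\label{examples}\rm
Let $K$ be bounded and integrable and let $q<1$. With constants depending on $K$, we have $c(r)\simeq(1+r)^n$, hence $\psi\gtrsim1$, and $\int_0^\infty k^qdc\lesssim1+\int K^qdx$ by \eqref{dc}. Thus $K\in L^q(\RR^n)$ implies \eqref{Adams}. The converse follows from $\Cp(E)\geq\norm K_1^{-s}|E|$ and $K*\chi_{B_1}\gtrsim K$. In particular, for $k(r)=(2+r)^{-n}\log^{-2}(2+r)$ inequality \eqref{Adams} fails for every $q<1$.

Next, let $n=1$, $K=\chi_{(-2,2)}$, $q<s$, and $f(x)=\exp(e^{ax})\chi_{(0,\infty)}(x)$ with $e^a>s/(s-q)$. Then $f(x+1)\leq K*f(x)<\infty$, so $J(f)<\infty$, while the left-hand side of \eqref{Adams} is infinite. So the condition $f\in L^s(\RR^n)$ in Theorem \ref{Main} cannot be replaced by the finiteness of $K*f$.
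\end{remark}

\section{Proof of Theorem \ref{Bessel}}

In this section $K=G_\alpha$, and implied constants depend only on $n,\alpha,s,q$. We use the standard asymptotics (Section 1.2 in \cite{AH}). For $r\leq1$, $k(r)$ is comparable to $r^{\alpha-n}$, $\log(2/r)$, or $1$ according as $\alpha<n$, $\alpha=n$, or $\alpha>n$. For $r\geq1$, $k(r)\simeq r^{(\alpha-n-1)/2}e^{-r}$.

\begin{proof}[Proof of Theorem \ref{Bessel}]
We first evaluate condition (c) for $q<1$. For $r\geq1$ we have $c(r)\simeq r^n$, so $\psi(r)\gtrsim1$, and $\int_1^\infty k^qdc<\infty$ by \eqref{dc}. For $r\leq1$, $c(r)$ is comparable to $r^{n-\alpha s}$, $(\log(2/r))^{1-s}$, or $1$ according as $\alpha s<n$, $\alpha s=n$, or $\alpha s>n$. Thus, apart from a power of $\log(2/r)$ when $\alpha s=n$, we have $\psi(r)\simeq r^d$ for $r\leq 1$, where
$$d=n-\alpha s-q(n-\alpha)\ \text{ if }\alpha s<n,\qquad d=-nq/s'\ \text{ if }\alpha s\geq n.$$
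If $q>q_*$, then $d<0$, and by Lemma \ref{balls},
$$\int_r^\infty k^q\,dc\lesssim1+\int_r^1\psi(t)\frac{dt}t\lesssim\psi(r),\qquad r\leq1.$$
If $q\leq q_*$, then $\alpha s<n$ and $d\geq0$. For a large fixed $L$ we have $c(Lt)\geq2c(t)$ when $t\leq1/L$, and hence $\int_t^{Lt}k^qdc\gtrsim t^d$. It follows that $\int_r^1k^qdc\gtrsim\psi(r)\log(1/r)$ for small $r$. By Theorem \ref{Main}, inequality \eqref{Adams} therefore holds on $L^s(\RR^n)$ exactly when $q>q_*$.

It remains to pass to general $f$. For $q\geq s$ this is done by monotone convergence. Let $q_*<q<s$, $u=G_\alpha*f\not\equiv\infty$, and $J(f)<\infty$. Fix $0<t\leq1$. With constants depending on $t$, the function $P_tG_\alpha$ is comparable to $(1+|x|)^{(\alpha-n-1)/2}e^{-|x|}$, and so it is dominated by a multiple of $G_\alpha$. Hence $P_tu$ is finite at some point, and for each $\epsilon>0$,
\begin{equation}\label{harnack}
P_tu(y)\leq A_{t,\epsilon}\,e^{(1+\epsilon)|x-y|}P_tu(x),\qquad x,y\in\RR^n.
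\end{equation}
In particular $P_tu$ is finite everywhere and $u$ is finite a.e. So we can write $f=hu^a$ a.e., where $a=1-q/s$ and $\norm h_s^s=J(f)$.

Let $\rho=as'=(s-q)/(s-1)$. We claim that $(P_tu^\rho)^{1/\rho}\leq A_1P_tu$ with $A_1$ independent of $t$. If $q\geq1$, this holds with $A_1=1$ by Jensen's inequality. If $q<1$, then by Minkowski's inequality it is enough to check it with $G_\alpha$ in place of $u$. For $|x|\geq2t$ the kernel is comparable to a constant on $B_t(x)$. For $|x|<2t$ both sides are comparable to $k(t)$, because $q>q_*$ implies $(n-\alpha)\rho<n$. This proves the claim.

By H\"older's inequality we now have
\begin{equation}\label{moll}
P_tf\leq A_1^a\,(P_th^s)^{1/s}(P_tu)^a,
\end{equation}
and thus $J(P_tf)\leq A_1^{as}J(f)$. Since $P_th^s$ is bounded, \eqref{moll} and \eqref{harnack} with $a(1+\epsilon)<1$ show that $P_tu=G_\alpha*P_tf$ is dominated by a multiple of $(P_tu)^a$. So $P_tu$ is bounded, and $P_tf\in L^s(\RR^n)$ by \eqref{moll}. We apply \eqref{Adams} to $P_tf$ and let $t\to0$. Since $u\leq\liminf_{t\to0}P_tu$ everywhere by lower semicontinuity, Fatou's lemma finishes the proof.
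\end{proof}

\begin{remark}\label{same}\rm
For $q\geq1$ the proof shows that $\mathcal A(n,\alpha,s,q)$ is also the best constant in \eqref{Adams} for nonnegative $f\in L^s(\RR^n)$.
\end{remark}

\section{Proof of Theorem \ref{Dim}}

In this section $K=G_\alpha$, and implied constants depend only on $\alpha$, $s$, and $q$. \emph{They do not depend on $n$.} The operator $\MM_\rho$ now refers to the heat semigroup. We set $\beta=\alpha/2$ and $S_t=e^{-t}T_t$, and we use the formula
\begin{equation}\label{heat}
G_{2\delta}*f=\frac1{\Gamma(\delta)}\int_0^\infty t^{\delta-1}S_tf\,dt,\qquad\delta>0.
\end{equation}

We need two lemmas. The first is a dimension-free truncation estimate.

\begin{lemma}\label{trunc}
Let $\rho\in(1,2]$ and $A_0$ be as in Lemma \ref{majorant}. Suppose that $F>0$ is bounded and Lipschitz and that $\MM_\rho F\leq A_0F$. Let $U=G_\alpha*F$ and $\phi(w)=w/(\lambda^2+w^2)$, where $\lambda>0$. Then
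$$U\phi(U)\lesssim G_\alpha*[F\phi(U)]\qquad\text{everywhere in }\RR^n.$$
\end{lemma}

\begin{proof}
Let $N$ be the least integer with $\delta:=\beta/N<1/2$. Put $u_0=F$ and $u_i=G_{2\delta}*u_{i-1}$, so that $u_N=U$. These functions are positive, bounded, and Lipschitz, and $\MM_\rho u_i\leq A_0u_i$ by Minkowski's inequality. By \eqref{heat}, $u_i\leq A_0u_{i-1}$. Splitting the integral in \eqref{heat} at $t=\tau$, as in \cite{Hed}, we also get $u_i\lesssim\tau^\delta u_{i-1}+\tau^{-\delta}u_{i+1}$ for all $\tau>0$, and so $u_i^2\lesssim u_{i-1}u_{i+1}$. The ratios $\ell_i=u_{i-1}/u_i$ therefore satisfy
\begin{equation}\label{ratios}
1\lesssim\ell_N\lesssim\ell_i,\qquad1\leq i\leq N.
\end{equation}

Write $\norm h_{x,t}=(T_t|h|^\rho(x))^{1/\rho}$. We claim that
\begin{equation}\label{osc}
\norm{u_i/u_i(x)-1}_{x,t}\lesssim\min\{1,t^\delta\ell_i(x)\},\qquad1\leq i\leq N.
\end{equation}
The bound by a constant follows from $\MM_\rho u_i\leq A_0u_i$. For the other bound, \eqref{heat} gives
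$$|u_i-S_tu_i|\lesssim u_{i-1}\int_0^\infty\big|\sigma^{\delta-1}-(\sigma-t)^{\delta-1}\chi_{\{\sigma>t\}}\big|\,d\sigma\lesssim t^\delta u_{i-1}.$$
Since $|S_tu_i-T_tu_i|\lesssim\min\{1,t\}u_i$, it follows that
\begin{equation}\label{timeosc}
|u_i-T_tu_i|\lesssim t^\delta u_{i-1}.
\end{equation}
For a unit vector $e$ and a standard Gaussian vector $Z$ we have
$$e\cdot\nabla T_\sigma h(x)=(2\sigma)^{-1/2}\,\mathbb E\big[(e\cdot Z)\,h(x+\sqrt{2\sigma}Z)\big].$$
By H\"older's inequality, $|\nabla T_\sigma u_{i-1}|\lesssim\sigma^{-1/2}u_{i-1}$. As $\delta<1/2$, we obtain
$$|\nabla T_tu_i|\lesssim u_{i-1}\int_0^\infty\sigma^{\delta-1}(\sigma+t)^{-1/2}d\sigma\lesssim t^{\delta-1/2}u_{i-1}.$$
The Gaussian Poincar\'e inequality of Maurey and Pisier (Theorem 2.2 in \cite{Pi}) states that $\norm{h-T_th(x)}_{x,t}\leq A(\rho)\sqrt t\,\norm{\nabla h}_{x,t}$ for Lipschitz $h$. With $h=T_tu_i$ it gives
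$$\norm{T_tu_i-T_{2t}u_i(x)}_{x,t}\lesssim t^\delta\norm{u_{i-1}}_{x,t}\lesssim t^\delta u_{i-1}(x).$$
By \eqref{timeosc}, $\norm{u_i-T_tu_i}_{x,t}$ and $|T_{2t}u_i(x)-u_i(x)|$ obey the same bound. This proves \eqref{osc}.

Now let $h_i=u_i\phi(U)$, which is positive, bounded, and Lipschitz. Fix $x$ and $1\leq i\leq N$, and put $\xi=u_i/u_i(x)-1$ and $\eta=U/U(x)-1$. With $\zeta=U(x)\phi(U(x))\in[0,1]$ and $\vartheta=1-2\zeta$ we have
\begin{equation}\label{taylor}
\frac{h_i}{h_i(x)}=\frac{(1+\xi)(1+\eta)}{1+\zeta(2\eta+\eta^2)}\geq1+\xi+\vartheta\eta-A(|\xi|^\rho+|\eta|^\rho)
\end{equation}
for an absolute constant $A$. Indeed, if $|\xi|,|\eta|\leq1/2$ this follows from Taylor's formula, and otherwise the right-hand side is negative for $A$ large. Applying $S_t$ to \eqref{taylor} and using \eqref{osc} and \eqref{ratios}, we find that at the point $x$,
\begin{align*}
1-\frac{S_th_i}{h_i}\leq{}&\Big(1-\frac{S_tu_i}{u_i}\Big)+\vartheta\Big(1-\frac{S_tU}U\Big)-\vartheta(1-e^{-t})\\
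&+A(\alpha,s,q)\min\{1,t^\delta\ell_i\}^\rho.
\end{align*}
For a bounded Lipschitz function $h$ we have
$$(1-\Delta)^\delta h=\frac\delta{\Gamma(1-\delta)}\int_0^\infty(h-S_th)\,t^{-1-\delta}dt,$$
and the integral converges uniformly because $\delta<1/2$. We integrate the previous inequality against the same measure. Since $\rho>1$, the last term contributes a multiple of $\ell_i$. Thus
$$\frac{(1-\Delta)^\delta h_i}{h_i}\leq\ell_i+\vartheta\ell_N-\vartheta+A'\ell_i\leq A''\ell_i$$
by \eqref{ratios}. As $\ell_ih_i=h_{i-1}$, convolution with $G_{2\delta}$ gives $h_i\lesssim G_{2\delta}*h_{i-1}$. After $N$ steps we arrive at $h_N\lesssim G_\alpha*h_0$, as desired.
\end{proof}

The second lemma is due to Maz'ya and Verbitsky \cite{MV}, except for the dependence of the constant on $n$. Its proof uses a splitting of the potential into local and nonlocal parts, as in \cite{KV}.

\begin{lemma}\label{MV}
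Let $\nu\geq0$ be a finite measure with compact support such that $\norm{G_\alpha*g}_{L^s(\nu)}\leq\norm g_s$ for all $g\geq0$. Then
$$G_\alpha*[(G_\alpha*\nu)^{s'}]\lesssim n^{\beta s'}\,G_\alpha*\nu\qquad\text{everywhere in }\RR^n.$$
\end{lemma}

\begin{proof}
By duality, for all $h\geq0$,
\begin{equation}\label{dual}
\norm{G_\alpha*(h\nu)}_{s'}\leq\norm h_{L^{s'}(\nu)}.
\end{equation}
The semigroup $T_t$, and hence $S_t$, extends to an analytic family of contractions of $L^{s'}$ in a sector depending only on $s$ (Chapter III in \cite{St2}). Consequently $(1-\Delta)^\beta S_\sigma$ has norm $\lesssim\sigma^{-\beta}$ on $L^{s'}$, and \eqref{dual} gives
\begin{equation}\label{single}
\norm{T_\sigma(h\nu)}_{s'}\lesssim\sigma^{-\beta}\norm h_{L^{s'}(\nu)},\qquad0<\sigma\leq2.
\end{equation}

Let $E_a(y)=e^{-|y|^2/4a}$. Completing the square, we have
$$E_a(y)W_\sigma(y-z)=\theta^{n/2}W_{\theta\sigma}(\theta y-z)E_{a+\sigma}(z),\qquad\theta=1+\sigma/a.$$
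Together with \eqref{single} this shows that
\begin{equation}\label{gauss}
\norm{E_aT_\sigma(h\nu)}_{s'}\lesssim\sigma^{-\beta}\norm{E_{a+\sigma}h}_{L^{s'}(\nu)},\qquad0<\sigma\leq\min\{1,a/n\}.
\end{equation}
Set $\epsilon=\epsilon(t)=\min\{1,t/n\}$. Take $h=1$ and $a=s't$ in \eqref{gauss}, raise it to the power $s'$, and multiply by $(4\pi t)^{-n/2}$. Since $(1+\sigma/t)^{n/2}\lesssim1$ for $\sigma\leq\epsilon$, we get
\begin{equation}\label{onescale}
T_t[(T_\sigma\nu)^{s'}]\lesssim\sigma^{-\beta s'}T_{t+\sigma}\nu,\qquad0<\sigma\leq\epsilon(t),
\end{equation}
at the origin. The hypothesis is translation invariant, so \eqref{onescale} holds everywhere.

For each $t>0$ we write $\Gamma(\beta)G_\alpha*\nu=V_t+V^t$, where
$$V_t=\int_0^{\epsilon(t)}\sigma^{\beta-1}S_\sigma\nu\,d\sigma,\qquad V^t=\int_{\epsilon(t)}^\infty\tau^{\beta-1}S_\tau\nu\,d\tau.$$
By \eqref{heat} it suffices to prove that
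\begin{align}
\int_0^\infty t^{\beta-1}S_t[(V_t)^{s'}]\,dt&\lesssim G_\alpha*\nu,\label{local}\\
\int_0^\infty t^{\beta-1}S_t[(V^t)^{s'}]\,dt&\lesssim n^{\beta s'}G_\alpha*\nu.\label{nonlocal}
\end{align}

We begin with \eqref{local}. Fix $t$ and let $a=s't$. For every $m\geq1$,
$$E_a(y)\leq2E_a(z)+2^{1-m}E_a(y)^mE_a(z)^{1-m}.$$
Using this with $m=m(\sigma)=(\epsilon/\sigma)^{1/2}$, we obtain
$$E_aV_t\lesssim G_\alpha*(E_a\nu)+\int_0^\epsilon\sigma^{\beta-1}2^{-m}E_{a/m}\,T_\sigma(E_a^{1-m}\nu)\,d\sigma.$$
As $m\sigma\leq\epsilon\leq a/n$, we may apply \eqref{gauss} with $a/m$ in place of $a$. Also, since $m^2\sigma=\epsilon$ and $\epsilon/a\leq1/s'$,
$$\frac m{a+m\sigma}-\frac{m-1}a\geq\frac1a\Big(1-\frac\epsilon a\Big)\geq\frac1{a+s\epsilon}.$$
This means that $E_{a/m+\sigma}E_a^{1-m}\leq E_{a+s\epsilon}$. By \eqref{dual} and Minkowski's inequality,
$$\norm{E_aV_t}_{s'}\lesssim\Big(1+\int_0^\epsilon2^{-\sqrt{\epsilon/\sigma}}\,\frac{d\sigma}\sigma\Big)\norm{E_{a+s\epsilon}}_{L^{s'}(\nu)}\lesssim\norm{E_{a+s\epsilon}}_{L^{s'}(\nu)}.$$
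Arguing as for \eqref{onescale}, we deduce that
$$T_t[(V_t)^{s'}]\lesssim T_R\nu,\qquad R=t+(s-1)\epsilon(t).$$
Here $t\leq R\leq\min\{st,t+s-1\}$ and $dR/dt\geq1$, so \eqref{local} follows by a change of variables.

We turn to \eqref{nonlocal}. For $\tau\geq\epsilon(t)$ we now let $R=t+\tau$ and $\sigma=\min\{1,R/(n+1)\}$. Then $\sigma\leq\tau$ and $\sigma\leq\epsilon(R-\sigma)$. By Jensen's inequality and \eqref{onescale},
\begin{equation}\label{twoscale}
T_t[(T_\tau\nu)^{s'}]\leq T_{R-\sigma}[(T_\sigma\nu)^{s'}]\lesssim n^{\beta s'}\min\{1,R\}^{-\beta s'}T_R\nu.
\end{equation}
Let $t_1=\min\{1,t\}$ and $\omega(t,\tau)=(\tau/t_1+t_1/\tau)^{\beta/2}$. Since $\int_0^\infty\omega^{1-s}d\tau/\tau\lesssim1$, H\"older's inequality gives
$$(V^t)^{s'}\lesssim\int_{\epsilon(t)}^\infty\omega(t,\tau)\,\tau^{\beta s'-1}e^{-s'\tau}(T_\tau\nu)^{s'}d\tau.$$
By \eqref{twoscale}, the left-hand side of \eqref{nonlocal} is thus bounded by a multiple of $n^{\beta s'}\int_0^\infty\Xi(R)S_R\nu\,dR$, where
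$$\Xi(R)=\min\{1,R\}^{-\beta s'}\int_0^R(R-\tau)^{\beta-1}\omega(R-\tau,\tau)\,\tau^{\beta s'-1}e^{-(s'-1)\tau}d\tau.$$
It remains to see that $\Xi(R)\lesssim R^{\beta-1}$. For $R\leq1$, drop the exponential and substitute $\tau=Rx$; the resulting integral over $0<x<1$ converges. For $R>1$, on $\tau\leq R/2$ we have $R-\tau\simeq R$ and $\omega\simeq(\tau+1/\tau)^{\beta/2}$, which gives the bound $R^{\beta-1}$. On $\tau>R/2$ we have $\omega\lesssim(R/\min\{1,R-\tau\})^{\beta/2}$, and this part is at most a power of $R$ times $e^{-(s'-1)R/2}$. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dim}]
By Remark \ref{same}, for the upper bounds it is enough to consider nonzero $0\leq f\in L^s(\RR^n)$.

Suppose first that $1<q\leq s$, and let $F$ be given by Lemma \ref{majorant}. For $t>0$ the function $F_t=T_tF$ is positive, bounded, and Lipschitz, and $\MM_\rho F_t\leq A_0F_t$ by Minkowski's inequality. Let $U=G_\alpha*F_t$. Since $U\phi(U)\geq1/2$ on $\{U>\lambda\}$, Lemma \ref{trunc} gives
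$$\int_{\RR^n}U^qd\Cp\lesssim\int_{\RR^n}F_t^s\int_0^\infty\Big(\frac U{\lambda^2+U^2}\Big)^sd\lambda^q\,dx\simeq J(F_t)\leq2^qJ(f).$$
We have $G_\alpha*f\leq\liminf_{t\to0}G_\alpha*F_t$ everywhere, so $\mathcal A(n,\alpha,s,q)\lesssim1$ by Fatou's lemma. In particular, the constant $A_s$ in \eqref{gamma} is bounded independently of $n$.

Next let $q=1$ and $u=G_\alpha*f$. Let $w$ be a continuous function with compact support $\Sigma$ such that $0\leq w\leq u$. Extending functions by zero, we may regard $\gamma$ as a continuous seminorm on $C(\Sigma)$. By the Hahn--Banach theorem there is a finite signed measure $\mu$ on $\Sigma$ with $\int w\,d\mu=\gamma(w)$ and $|\int h\,d\mu|\leq\gamma(h)$ for all $h\in C(\Sigma)$. Since $\gamma$ is monotone, $\nu=|\mu|$ satisfies $\int|h|\,d\nu\leq\gamma(h)$. Approximating $(G_\alpha*g)^s$ from below by continuous functions, we see that Lemma \ref{MV} applies to $\nu$. In particular $\int u\,d\nu<\infty$. By H\"older's inequality and that lemma,
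\begin{align*}
\int u\,d\nu=\int f\,(G_\alpha*\nu)\,dx&\leq J(f)^{1/s}\Big(\int u\,(G_\alpha*\nu)^{s'}dx\Big)^{1/s'}\\
&=J(f)^{1/s}\Big(\int f\,G_\alpha*[(G_\alpha*\nu)^{s'}]\,dx\Big)^{1/s'}\\
&\lesssim n^\beta J(f)^{1/s}\Big(\int u\,d\nu\Big)^{1/s'}.
\end{align*}
Hence $\int w\,d\Cp\lesssim\gamma(w)\leq\int u\,d\nu\lesssim n^{\beta s}J(f)$. Letting $w$ increase to $u$, we obtain $\mathcal A(n,\alpha,s,1)\lesssim n^{\alpha s/2}$.

We now prove the lower bounds. As $\norm{G_\alpha}_1=1$, we have $\Cp(E)\geq|E|$. Testing \eqref{Adams} with $f=\chi_{B_R}$ and letting $R\to\infty$ shows that $\mathcal A(n,\alpha,s,q)\geq1$. It remains to treat $\mathcal A=\mathcal A(n,\alpha,s,1)$ for $n\geq2\alpha s$.

For $0<d<n-\alpha$ one has the classical formula $I_\alpha*|x|^{-d-\alpha}=\Lambda(d)|x|^{-d}$, where
$$\Lambda(d)=2^{-\alpha}\frac{\Gamma(\frac d2)\,\Gamma(\frac{n-\alpha-d}2)}{\Gamma(\frac{\alpha+d}2)\,\Gamma(\frac{n-d}2)}.$$
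Put $\Lambda_1=\Lambda(n-\alpha s)$ and $\Lambda_2=\Lambda(n/s-\alpha)$. By Stirling's formula, $\Lambda_1\simeq n^{-\alpha/2}$ and $\Lambda_2\simeq n^{-\alpha}$. Herbst's inequality (Theorem 2.5 in \cite{Her}) states that $\norm{|x|^{-\alpha}I_\alpha*g}_s\leq\Lambda_2\norm g_s$.

The kernels $K^\epsilon(x)=\epsilon^{n-\alpha}G_\alpha(\epsilon x)$ increase to $I_\alpha$ as $\epsilon\downarrow0$. Herbst's inequality therefore gives $\Cp_{K^\epsilon,s}(E)\geq\Lambda_2^{-s}\int_E|x|^{-\alpha s}dx$. By scaling, each $K^\epsilon$ satisfies \eqref{Adams} for $q=1$ with the constant $\mathcal A$. Letting $\epsilon\to0$ we get, for all bounded $f\geq0$ with compact support,
\begin{equation}\label{lower}
\Lambda_2^{-s}\int_{\RR^n}(I_\alpha*f)\,|x|^{-\alpha s}dx\leq\mathcal A\int_{\RR^n}f^s(I_\alpha*f)^{1-s}dx.
\end{equation}

Fix $n$, let $d=n-\alpha s$, and take $f=|x|^{-d-\alpha}\chi_{\{1<|x|<R\}}$ with $R\geq4$. On the annulus $\{1<|x|<R\}$, the function $\Phi_R=|x|^dI_\alpha*f$ lies between two positive constants independent of $R$, and it tends to $\Lambda_1$ as $\min\{|x|,R/|x|\}\to\infty$. By \eqref{lower},
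$$\Lambda_2^{-s}\int_{1<|x|<R}\Phi_R\,\frac{dx}{|x|^n}\leq\mathcal A\int_{1<|x|<R}\Phi_R^{1-s}\,\frac{dx}{|x|^n}.$$
Dividing by $\log R$ and letting $R\to\infty$, we conclude that $\mathcal A\geq(\Lambda_1/\Lambda_2)^s\simeq n^{\alpha s/2}$. This completes the proof.
\end{proof}

\begin{remark}\rm
The factor $n^{\alpha s'/2}$ in Lemma \ref{MV} is of optimal order. Indeed, if the lemma holds with a constant $M$, then the above argument gives $\mathcal A(n,\alpha,s,1)\lesssim M^{s-1}$.
\end{remark}

\end{document}
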